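\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\def\dbE{\mathbb{E}}
\def\dbL{\mathbb{L}}
\def\dbR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\mcu{\mathcal{U}}
\def\mcv{\mathcal{V}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\pa{\partial}
\def\Th{\Theta}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{\bf Elliptic Master Equations via Duality and Bismut's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
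\maketitle

\begin{abstract}
Song and Yang proved that the value function of a discounted infinite-time
mean field game is a viscosity solution of the elliptic master equation and,
under further assumptions, a classical solution and the only regular one.
We give a short, self-contained proof. A duality identity expresses the
Lions-derivatives through the flow of a single player, and one application
of Bismut's formula then yields all the remaining derivatives. No discrete
approximation of measures, Riccati equation, $L^p$ estimate or second-order
variational equation is used. As a result, the two quantitative stability
assumptions and all assumptions on third derivatives of the Hamiltonian can
be dropped.
\end{abstract}

\noindent{\bf Keywords.} mean field games, elliptic master equation,
infinite-time FBSDEs, monotone operators, Bismut's formula.

\section{Introduction}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang,
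Malham\'e and Caines \cite{HMC}. Their master equation describes the value
of one player as a function of that player's state and of the law of the
population. Classical solutions on a finite horizon are constructed in
\cite{CDLL,CD,CCD,GMMZ,MZZ}. The discounted problem on the torus, with
Lasry--Lions monotone couplings, is studied in \cite{CP}.

On an infinite horizon, monotone forward-backward stochastic differential
equations (FBSDEs) were solved by the method of continuation in \cite{PS},
and in the McKean--Vlasov case in \cite{BZ}. Song and Yang \cite{SY0}
describe the equilibrium of a game with discount rate $r>0$ and Hamiltonian
$H:\dbR\times\cP_2\times\dbR\to\dbR$ by two such systems, one for the
population and one for a player starting from $x$:
\begin{equation}\label{eq:pop}
\begin{cases}
\rmd X^\xi_t=\pa_yH(X^\xi_t,\cL_{X^\xi_t},Y^\xi_t)\,\rmd t+\rmd B_t,
 \qquad X^\xi_0=\xi,\\
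\rmd Y^\xi_t=\big[rY^\xi_t-\pa_xH(X^\xi_t,\cL_{X^\xi_t},Y^\xi_t)\big]\rmd t
 +Z^\xi_t\,\rmd B_t,
\end{cases}
\end{equation}
\begin{equation}\label{eq:ind}
\begin{cases}
\rmd X^{x,\xi}_t=\pa_yH(X^{x,\xi}_t,\cL_{X^\xi_t},Y^{x,\xi}_t)\,\rmd t+\rmd B_t,
 \qquad X^{x,\xi}_0=x,\\
\rmd Y^{x,\xi}_t=\big[rY^{x,\xi}_t
 -\pa_xH(X^{x,\xi}_t,\cL_{X^\xi_t},Y^{x,\xi}_t)\big]\rmd t
 +Z^{x,\xi}_t\,\rmd B_t.
\end{cases}
\end{equation}
The running cost of the optimal feedback is $F\triangleq H-y\pa_yH$.
With $\mu=\cL_\xi$, the value function and the decoupling field are
\begin{equation}\label{eq:value}
V(x,\mu)\triangleq\dbE\int_0^\infty\rme^{-rt}
 F(X^{x,\xi}_t,\cL_{X^\xi_t},Y^{x,\xi}_t)\,\rmd t,
\qquad \mcv(x,\mu)\triangleq Y_0^{x,\xi}.
\end{equation}
The equation attached to $V$ is the elliptic master equation
\begin{equation}\label{eq:master}
\begin{split}
rU={}&H(x,\mu,\pa_xU)+\tfrac12\pa_{xx}U\\
&+\int\Big[\tfrac12\pa_z\pa_\mu U(x,\mu,z)
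 +\pa_\mu U(x,\mu,z)\,\pa_yH\big(z,\mu,\pa_xU(z,\mu)\big)\Big]\mu(\rmd z),
\end{split}
\end{equation}
and the one attached to $\mcv$ is its formal derivative in $x$,
\begin{equation}\label{eq:masterx}
\begin{split}
r\mcu={}&\pa_xH(x,\mu,\mcu)+\pa_yH(x,\mu,\mcu)\,\pa_x\mcu
 +\tfrac12\pa_{xx}\mcu\\
&+\int\Big[\tfrac12\pa_z\pa_\mu\mcu(x,\mu,z)
 +\pa_\mu\mcu(x,\mu,z)\,\pa_yH\big(z,\mu,\mcu(z,\mu)\big)\Big]\mu(\rmd z).
\end{split}
\end{equation}

In \cite{SY}, Song and Yang show that $\pa_xV=\mcv$ and that $V$ is a
viscosity solution of \eqref{eq:master}. Their main result
\cite[Theorem~6.1 and Corollary~6.5]{SY} is that $V$ is a classical
solution, unique in a class of displacement monotone solutions called
regular. That proof, the only earlier one we know, relies on the companion
paper \cite{SY2}. The Lions-derivative is built for discrete, then
absolutely continuous, then general laws, as in \cite{GMMZ}. Three
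variational FBSDEs are then differentiated once more. This requires third
derivatives of $H$ and fourth moments of the first variations, which come
from a stochastic Riccati equation and two smallness conditions.

This paper proves the same conclusions with second moments and first
variations alone.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Under Assumptions~\ref{as:mon} and~\ref{as:growth}, $\pa_xV=\mcv$ and
$V$ is a viscosity solution (Theorems~\ref{thm:env} and~\ref{thm:visc}).
\item If Assumption~\ref{as:C2} also holds, $V$ and $\mcv$ are classical
solutions of \eqref{eq:master} and \eqref{eq:masterx}, and $V$ is the
unique regular solution (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}).
\end{enumerate}
The hypotheses of (a) follow from \cite[Assumptions~3.1 and~4.1]{SY}, and
those of (b) follow once \cite[Assumption~5.1(i)]{SY} is added. We do not
need the third derivatives in \cite[Assumption~5.1(ii)--(iii)]{SY}, the
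stability conditions \cite[Assumptions~5.4 and~5.6]{SY}, or the margin
$r/2$ in the monotonicity condition.

The main point is that $\pa_x\mcv(z,\mu)$, $\pa_\mu\mcv(x,\mu,z)$ and
$\pa_\mu V(x,\mu,z)$ all have the form
\begin{equation}\label{eq:form}
\dbE\int_0^\infty\rme^{-rt}\phi_t(X^{z,\xi}_t)\,\pa_zX^{z,\xi}_t\,\rmd t,
\end{equation}
where the deterministic functions $\phi_t$ do not depend on the starting
point $z$. For the Lions-derivatives this is the one-line identity
\eqref{eq:duality}. Since the noise is nondegenerate, \eqref{eq:form} is
$C^1$ in $z$ even if $\phi_t$ is only continuous. The integration by parts
that shows this uses the noise on $[0,1]$ only, so the infinite horizon
calls for no new estimate.

The individual tools are known. Lemma~\ref{lem:H} belongs to the theory of
monotone Hammerstein equations \cite{Za,DM}; a related use of monotone
operators for mean field FBSDEs appears in \cite{Me}. Separating the effect
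of the initial point from that of the initial law is standard since
\cite{BLPR,CCD}, and duality for the linearized system is a basic tool of
the PDE approach \cite{CDLL}. Formula \eqref{eq:bismut} is that of Bismut
and Elworthy--Li \cite{Bi,EL}, proved by a Girsanov shift as in \cite{Wa}.
Li and Thompson \cite{LT} combine it with variation of constants to treat
nondifferentiable potentials, as we do in Lemma~\ref{lem:smooth}. For
smoothing by noise in McKean--Vlasov SDEs, see \cite{CM,RW}. The
verification argument and the plan of the uniqueness proof are taken from
\cite{SY}. Apart from textbook analysis and stochastic calculus, the only
result used without proof is It\^o's formula \eqref{eq:ito}.

Section~\ref{sec:pre} fixes notation and proves a Hilbert space lemma,
which Section~\ref{sec:fbsde} applies to the FBSDEs.
Section~\ref{sec:visc} proves (a). Section~\ref{sec:reg} contains the
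regularity argument, and Section~\ref{sec:class} deduces (b).

\section{Preliminaries}\label{sec:pre}

A \emph{set-up} is a complete probability space with a Brownian motion $B$,
a $\sigma$-field $\cF_0$ independent of $B$, and the augmented filtration
$(\cF_t)$ that they generate. Unless stated otherwise, $\cF_0$ carries a
uniform random variable. Evaluating quantile functions at it gives, for
each $\mu\in\cP_2=\cP_2(\dbR)$, a variable $\xi_\mu\in\dbL^2(\cF_0)$ of law
$\mu$, with $\|\xi_\mu-\xi_\nu\|_2=\cW_2(\mu,\nu)$. Growth in $\mu$ is
measured by $|\mu|\triangleq\cW_2(\mu,\delta_0)$. Unless stated otherwise,
constants $C$ depend only on $r$ and $H$.

We use three elementary facts. Dominated convergence remains valid for a
sequence of majorants that converges in norm. A bounded sequence in $L^2$
that converges in measure converges weakly. A locally Lipschitz, G\^ateaux
differentiable map obeys the chain rule along differentiable curves.

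The Lions-derivative $\pa_\mu U(x,\mu,z)$ is defined by requiring that
$\xi\mapsto U(x,\cL_\xi)$ have Fr\'echet gradient
$\pa_\mu U(x,\cL_\xi,\xi)$ in $\dbL^2(\cF_0)$. The choice of the atomless
space is immaterial \cite[Vol.~I, Section~5.2]{CD}. We write $U\in C^{2,1}$
if $U$, $\pa_xU$, $\pa_{xx}U$, $\pa_\mu U$ and $\pa_z\pa_\mu U$ exist and
are jointly continuous. Such a $U$ is a \emph{test function} if
$\int(|\pa_\mu U|^2+|\pa_z\pa_\mu U|^2)\,\mu(\rmd z)$ is bounded on compact
subsets of $\dbR\times\cP_2$. For a test function $U$ and a Lipschitz
$b:\dbR\times\cP_2\to\dbR$, put
\[
\cD_bU\triangleq b\,\pa_xU+\tfrac12\pa_{xx}U
+\int\Big[b(z,\mu)\,\pa_\mu U(x,\mu,z)
 +\tfrac12\pa_z\pa_\mu U(x,\mu,z)\Big]\mu(\rmd z).
\]
This function is continuous: evaluated at $z=\xi_\mu$, the derivatives of
$U$ are weakly continuous in $\dbL^2$ and $b$ is strongly continuous.
Suppose that $\rmd X^i_t=b(X^i_t,\rho_t)\rmd t+\rmd B_t$ and
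$X^i_0\in\dbL^2(\cF_0)$ for $i=1,2$, with $\rho_t=\cL_{X^2_t}$. Then
It\^o's formula \cite[Vol.~I, Proposition~5.102]{CD} states that
\begin{equation}\label{eq:ito}
\rmd U(X^1_t,\rho_t)=\cD_bU(X^1_t,\rho_t)\,\rmd t
 +\pa_xU(X^1_t,\rho_t)\,\rmd B_t .
\end{equation}

Let $L^2_r$ be the Hilbert space of progressively measurable processes,
with values in $\dbR$ or $\dbR^2$, for the inner product
$\la v,w\ra\triangleq\dbE\int_0^\infty\rme^{-rt}v_t\cdot w_t\,\rmd t$.
Besides its norm $\|\cdot\|_r$, we use the stronger norm
$\|v\|_*\triangleq\|(t\wedge1)^{-1/4}v\|_r$. Define
\[
(Kv)_t\triangleq\int_0^tv_s\,\rmd s,\quad
(K^*v)_t\triangleq\dbE\Big[\int_t^\infty\rme^{-r(s-t)}v_s\,\rmd s
 \,\Big|\,\cF_t\Big],\quad
S(v,w)\triangleq(-Kw,K^*v).
\]
Both $\rme^{-rt/2}\|(Kv)_t\|_2$ and $\rme^{-rt/2}\|(K^*v)_t\|_2$ are at
most $\int_0^\infty\rme^{-r|t-s|/2}\rme^{-rs/2}\|v_s\|_2\,\rmd s$. The
Young and Cauchy--Schwarz inequalities therefore give
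\begin{equation}\label{eq:S}
\|Sv\|_*+\sup_{t\ge0}\rme^{-rt/2}\|(Sv)_t\|_2\le C\|v\|_r .
\end{equation}
By Fubini's theorem $K^*$ is the adjoint of $K$, so $S^*=-S$. A map $\cG$
of the $\dbR^2$-valued space $L_r^2$ into itself is
\emph{$\gamma$-monotone} if
$\la\cG v-\cG w,v-w\ra\ge\gamma\|v-w\|_r^2$ for all $v,w$.

\begin{lem}\label{lem:H}
Let $\cG,\cG_n,\cG_h$ be $L$-Lipschitz and $\gamma$-monotone, with
$\gamma>0$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item The maps $I\pm S\cG$ are bijections with $(L/\gamma)$-Lipschitz
inverses.
\item If $\cG_n\to\cG$ pointwise and $f_n\to f$, then
$(I\pm S\cG_n)^{-1}f_n\to(I\pm S\cG)^{-1}f$.
\item Let $\Th_h=f+hf'+S\cG_h\Th_h$ for $h\in\dbR$. Suppose that
$\frac{\rmd}{\rmd h}\big|_{0}\,\cG_h(\Th_0+hv)=Mv+w$ for every $v$, with
$M$ linear. Then $M$ and $M^*$ are $L$-Lipschitz and $\gamma$-monotone,
and $\Th_h$ has a derivative $\dot\Th$ at $h=0$, determined by
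$\dot\Th=f'+S(M\dot\Th+w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Only $S^*=-S$ is used, so one sign suffices. For
$\epsilon=\gamma/L^2$, the map $I-\epsilon\cG$ has Lipschitz constant at
most $(1-\gamma^2/L^2)^{1/2}<1$. Since
$\|(\epsilon\pm S)v\|_r^2=\epsilon^2\|v\|_r^2+\|Sv\|_r^2$, the operator
$\epsilon-S$ is invertible and $\|(\epsilon-S)^{-1}S\|\le1$. The equation
$\Th-S\cG\Th=f$ is equivalent to
\[
\Th=(\epsilon-S)^{-1}\big[\epsilon f-S(I-\epsilon\cG)\Th\big],
\]
and the right side is a contraction. For two data, write $\Delta$ for
differences and pair the equation with $\Delta(\cG\Th)$. The term with $S$
vanishes, leaving
\begin{equation}\label{eq:pair}
\gamma\|\Delta\Th\|_r^2\le\la\Delta f,\Delta(\cG\Th)\ra
\le L\|\Delta f\|_r\|\Delta\Th\|_r .
\end{equation}

(ii) The process $(I\pm S\cG)^{-1}f$ solves the $n$th equation up to an
error $o(1)$. Apply (i).

(iii) The bounds on $M$, hence on $M^*$, follow from
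$Mv=\lim h^{-1}[\cG_h(\Th_0+hv)-\cG_h\Th_0]$. So (i) defines $\dot\Th$.
The process $\Th_0+h\dot\Th$ solves the equation of $\Th_h$ up to an error
$o(h)$. Apply (i) again.
\end{proof}

\section{Solvability and flow property of mean field FBSDEs}
\label{sec:fbsde}

Write $\theta=(x,y)$, $\Th=(X,Y)$ and $e_1=(1,0)$. We regard $H$, $F$ and
$G\triangleq(\pa_xH,-\pa_yH)$ as functions of $(\theta,\mu)$. The following
assumption is in force from now on.

\begin{assum}\label{as:mon}
$H$ is continuous, $G$ exists and is Lipschitz, and for some
$\kappa>C_0\ge0$,
\[
(\theta-\theta')\cdot\big(G(\theta,\mu)-G(\theta',\mu')\big)
\ge\kappa|\theta-\theta'|^2-C_0\cW_2^2(\mu,\mu').
\]
\end{assum}

The map $\cG(\Th,\Th')_t\triangleq G(\Th_t,\cL_{X'_t})$ is Lipschitz on
$L_r^2\times L_r^2$. It is $\kappa$-monotone in $\Th$, and
$\Th\mapsto\cG(\Th,\Th)$ is $(\kappa-C_0)$-monotone. In \eqref{eq:ind} we
also allow an initial value $\zeta\in\dbL^2(\cF_0)$ in place of $x$.

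\begin{prop}\label{prop:wp}
On any set-up, \eqref{eq:pop} and \eqref{eq:ind} have unique solutions in
$L^2_r$. They are characterized by
\begin{equation}\label{eq:ham}
\Th^\xi=(\xi+B)e_1+S\cG(\Th^\xi,\Th^\xi),\qquad
\Th^{\zeta,\xi}=(\zeta+B)e_1+S\cG(\Th^{\zeta,\xi},\Th^\xi),
\end{equation}
so that $\Th^{\xi,\xi}=\Th^\xi$. The process $\Th^{\zeta,\xi}$ is Lipschitz
in $(\zeta,\xi)$ for $\|\cdot\|_*$, and in $\dbL^2$ at each fixed time.
Moreover,
\begin{equation}\label{eq:disp}
\dbE\big[(\xi-\xi')(Y_0^\xi-Y_0^{\xi'})\big]\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $w\in L^2_r$. If $Y,Z\in L^2_r$ and
$\rmd Y=(rY-w)\rmd t+Z\rmd B$, then
$\rme^{-rt}Y_t=\dbE[\rme^{-rT}Y_T+\int_t^T\rme^{-rs}w_s\rmd s\,|\,\cF_t]$.
Letting $T\to\infty$ along a suitable sequence gives $Y=K^*w$. Conversely,
if $Y=K^*w$, martingale representation provides $Z$, and It\^o's formula
for $\rme^{-rt}Y_t^2$ shows that $Z\in L^2_r$. Thus the FBSDEs are
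equivalent to \eqref{eq:ham}. Lemma~\ref{lem:H}(i) solves these equations
and gives Lipschitz dependence for $\|\cdot\|_r$. Inserting this in
\eqref{eq:ham} and using \eqref{eq:S} gives the other two norms. Finally,
the left side of \eqref{eq:disp} is the middle term of \eqref{eq:pair}.
\end{proof}

\begin{prop}\label{prop:flow}
The law $\mu_t\triangleq\cL_{X_t^\xi}$ and the process
$\Th^{x,\mu}\triangleq\Th^{x,\xi}$ depend on $\xi$ only through
$\mu=\cL_\xi$, and $\Th^{x,\mu}$ is a functional of $B$. The function
$\mcv$ is deterministic and Lipschitz, and
\[
\Th^{\zeta,\xi}=\Th^{x,\mu}\big|_{x=\zeta},\qquad
(\mu_t)_s=\mu_{t+s},\qquad
Y_t^{\zeta,\xi}=\mcv(X_t^{\zeta,\xi},\mu_t).
\]
\end{prop}

\begin{proof}
Freeze $m_t=\cL_{X^\xi_t}$ and solve $\Th=(x+B)e_1+SG(\Th,m_\cdot)$ on
Wiener space by Lemma~\ref{lem:H}(i). The solution $\vartheta(x,B)$ is
Lipschitz in $x$ with values in $L^2_r$, so it has a jointly measurable
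version. On any set-up, conditioning on $\cF_0$ shows that
$\vartheta(\zeta,B)$ solves the same equation with initial value $\zeta$.
By uniqueness, $\Th^{\zeta,\xi}=\vartheta(\zeta,B)$ and
$\Th^\xi=\vartheta(\xi,B)$. If $\xi'$ has law $\mu$ on any set-up, the
first component of $\vartheta(\xi',B)$ therefore has marginals $m_t$, so
$\vartheta(\xi',B)=\Th^{\xi'}$. Hence $m$ and $\vartheta$ depend only on
$\mu$, and $Y_0^{\zeta,\xi}=\mcv(\zeta,\mu)$ on every set-up. Taking
$\xi=\xi_\mu$ in Proposition~\ref{prop:wp} shows that $\mcv$ is Lipschitz.
The last two identities follow because $\Th^\xi_{t+\cdot}$ and
$\Th^{\zeta,\xi}_{t+\cdot}$ solve \eqref{eq:ham} on the set-up
$(\cF_t,B_{t+\cdot}-B_t)$, with initial values $X^\xi_t$ and
$X_t^{\zeta,\xi}$.
\end{proof}

Let $b$, $\ell_V$ and $\ell_\mcv$ be the functions of $(x,\mu)$ obtained by
setting $y=\mcv(x,\mu)$ in $\pa_yH$, $F$ and $\pa_xH$, respectively. Then
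$b$ is Lipschitz and
\begin{equation}\label{eq:sde}
X_t^{x,\mu}=x+\int_0^tb(X_s^{x,\mu},\mu_s)\,\rmd s+B_t .
\end{equation}
We solve this equation path by path, so that $X^{x,\mu}_t$ is continuous in
$(t,x,\mu)$ for each path of $B$. The pair $(X_t^{x,\mu},\mu_t)$ is a
continuous, time-homogeneous Markov process.

\section{Viscosity solutions to the elliptic master equation}
\label{sec:visc}

\begin{assum}\label{as:growth}
$H$ has at most quadratic growth.
\end{assum}

Under this assumption $V$ is finite, and by \eqref{eq:value} and
\eqref{eq:ham},
\begin{equation}\label{eq:FK}
U(x,\mu)=\la\ell_U(X^{x,\mu},\mu_\cdot),1\ra,\qquad U\in\{V,\mcv\}.
\end{equation}

\begin{thm}\label{thm:env}
Under Assumptions~\ref{as:mon} and~\ref{as:growth}, $V$ is continuous, has
at most quadratic growth, and satisfies
\begin{equation}\label{eq:env}
\begin{split}
V(x',\mu')-V(x,\mu)={}&\mcv(x,\mu)(x'-x)
+\la H(\Th^{x,\mu},\mu'_\cdot)-H(\Th^{x,\mu},\mu_\cdot),1\ra\\
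&+O\big(|x'-x|^2+\cW_2^2(\mu,\mu')\big).
\end{split}
\end{equation}
In particular, $\pa_xV=\mcv$.
\end{thm}

\begin{proof}
Continuity and growth follow from \eqref{eq:FK},
Proposition~\ref{prop:wp} and dominated convergence. Evaluate the
derivatives of $H$ along $(\Th,\mu_\cdot)$, where $\Th=\Th^{x,\mu}$, and
let $\Delta$ denote the increment when $(x,\mu)$ is replaced by
$(x',\mu')$. Since $G$ is Lipschitz, Taylor's formula for $H$ and the
product rule for $y\pa_yH$ give
\[
\Delta F=H(\Th,\mu'_\cdot)-H(\Th,\mu_\cdot)
+\pa_xH\,\Delta X-Y\Delta(\pa_yH)
+O\big(|\Delta\Th|^2+\cW_2^2(\mu_\cdot,\mu'_\cdot)\big).
\]
Now $\Delta X=x'-x+K\Delta(\pa_yH)$ and $Y=K^*\pa_xH$, so
$\la\pa_xH,\Delta X\ra-\la Y,\Delta(\pa_yH)\ra=Y_0(x'-x)$.
Proposition~\ref{prop:wp} bounds the integral of the remainder.
\end{proof}

\begin{defn}[\cite{SY}]
Let $U$ and $\pa_xU$ be continuous. We call $U$ a viscosity solution of
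\eqref{eq:master} if the following holds for every test function $\Psi$.
At each local maximum (resp.\ minimum) of $U-\Psi$, \eqref{eq:master}
holds with $\le$ (resp.\ $\ge$) after $\pa_{xx}U$, $\pa_\mu U$ and
$\pa_z\pa_\mu U$ are replaced by the same derivatives of $\Psi$.
\end{defn}

\begin{thm}\label{thm:visc}
Let Assumptions~\ref{as:mon} and~\ref{as:growth} hold, let
$U\in\{V,\mcv\}$, and let $\Psi$ be a test function. At each local maximum
(resp.\ minimum) of $U-\Psi$,
\begin{equation}\label{eq:touch}
rU\le\ell_U+\cD_b\Psi\qquad(\text{resp. }\ge).
\end{equation}
In particular, $V$ is a viscosity solution of \eqref{eq:master}.
\end{thm}

\begin{proof}
Consider a local maximum $(x,\mu)$, and add a constant so that $\Psi=U$
there. If \eqref{eq:touch} fails, there is a closed ball around $(x,\mu)$
on which $U\le\Psi$, $\pa_x\Psi$ is bounded, and
$\ell_U+\cD_b\Psi-r\Psi$ is bounded and negative. Let $\tau>0$ be the exit
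time of $(X_t,\mu_t)$ from this ball, capped at $1$, where $X=X^{x,\mu}$.
By \eqref{eq:FK} and the Markov property,
$\int_0^t\rme^{-rs}\ell_U(X_s,\mu_s)\rmd s+\rme^{-rt}U(X_t,\mu_t)$ is a
continuous martingale. Optional stopping and \eqref{eq:ito} give
\[
0\le\dbE\big[\rme^{-r\tau}(\Psi-U)(X_\tau,\mu_\tau)\big]
=\dbE\int_0^\tau\rme^{-rt}(\ell_U+\cD_b\Psi-r\Psi)(X_t,\mu_t)\,\rmd t<0,
\]
a contradiction. Minima are symmetric. For $U=V$ we have
$\pa_x\Psi=\mcv$ at the extremum, hence
$\ell_V+b\,\pa_x\Psi=H(x,\mu,\pa_xV)$, and \eqref{eq:touch} is the
viscosity inequality.
\end{proof}

\section{Regularity of the value function}\label{sec:reg}

In this section Assumptions~\ref{as:mon} and~\ref{as:growth} hold, together
with the following one.

\begin{assum}\label{as:C2}
The derivatives $\pa_\theta G$, $\pa_\mu G$ and $\pa_\mu H$ exist and are
jointly continuous. The first two are bounded, and the third has at most
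linear growth.
\end{assum}

\subsection{The first variation}

By dominated convergence, $\cG$ has at each $(\Th,\Th')$ the G\^ateaux
derivative $(v,w)\mapsto Av+Nw$, where
\[
(Av)_t=\pa_\theta G(\Th_t,\cL_{X'_t})\,v_t,\qquad
(Nw)_t=\tilde\dbE\big[\pa_\mu G(\Th_t,\cL_{X'_t},\tilde X'_t)\,
 (e_1\cdot\tilde w_t)\big].
\]
Here $\tilde\dbE$ integrates an independent copy $(\tilde X',\tilde w)$ of
$(X',w)$. Fubini's theorem gives
\begin{equation}\label{eq:Nstar}
(N^*v)_t=\dbE\big[v_t\cdot\pa_\mu G(\Th_t,\cL_{X'_t},z)\big]
\Big|_{z=X'_t}\,e_1 .
\end{equation}
For fixed $v$, the elements $Av$, $A^*v$ and $N^*v$ of $L^2_r$ depend
continuously on $(\Th,\Th')$, again by dominated convergence. From now on,
$A,N$ denote these operators at $(\Th^\xi,\Th^\xi)$, and $A_x,N_x$ denote
them at $(\Th^{x,\mu},\Th^\xi)$.

\begin{lem}\label{lem:J}
The derivatives $\pa_x\mcv$, $\pa_xb$ and $\pa_x\ell_\mcv$ exist and are
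bounded and continuous. The process
\[
J^{x,\mu}_t\triangleq\pa_xX^{x,\mu}_t
=\exp\int_0^t\pa_xb(X_s^{x,\mu},\mu_s)\,\rmd s
\]
is a bounded continuous function of $(x,\mu)$ with values in $L^2_r$, and
\begin{equation}\label{eq:Vx}
\pa_x\mcv(x,\mu)=\la\pa_x\ell_\mcv(X^{x,\mu},\mu_\cdot),J^{x,\mu}\ra .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:H}, $\pa_x\Th^{x,\mu}=(I-SA_x)^{-1}e_1$ exists in $L^2_r$
and is bounded and continuous in $(x,\mu)$. Since
$\mcv=\la e_1,\cG(\Th^{x,\mu},\Th^\xi)\ra$, the derivative
$\pa_x\mcv=\la e_1,A_x\pa_x\Th^{x,\mu}\ra$ is bounded and continuous, and
so are $\pa_xb$ and $\pa_x\ell_\mcv$. We may now differentiate
\eqref{eq:sde} path by path. The result is $J^{x,\mu}$, which must agree
with the first component of $\pa_x\Th^{x,\mu}$. Differentiating
\eqref{eq:FK} gives \eqref{eq:Vx}.
\end{proof}

\subsection{A smoothing lemma}

Let $p$ range over a metric space. A family of Borel functions
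$(t,z)\mapsto\phi^p_t(z)$ is \emph{admissible} if it is continuous in
$(p,z)$ for each $t$ and
\[
|\phi^p_t(z)|\le a^p_t+c|z|,
\]
where $c$ is a constant and the deterministic function $a^p$ is finite and
continuous in $p$ for the norm $\|\cdot\|_*$.

\begin{lem}\label{lem:smooth}
If $\phi$ is admissible, then
$\psi(p,\mu,z)\triangleq\la\phi^p(X^{z,\mu}),J^{z,\mu}\ra$ is
differentiable in $z$. Both $\psi$ and $\pa_z\psi$ are jointly continuous,
and
\[
|\psi|+|\pa_z\psi|\le C\big(\|a^p\|_*+c(1+|z|+|\mu|)\big).
\]
\end{lem}

\begin{proof}
Write $X=X^{z,\mu}$, $J=J^{z,\mu}$ and $k_s=\pa_xb(X_s,\mu_s)$. Let $g$ be
any Borel function of at most linear growth.

\emph{Step 1.} We first prove Bismut's formula: for $0<s\le1$,
\begin{equation}\label{eq:bismut}
\pa_z\dbE[g(X_s)]=\dbE[g(X_s)\pi_s],\qquad
\pi_s\triangleq\frac1s\int_0^s\big(1+(s-u)k_u\big)\rmd B_u .
\end{equation}
On $[0,s]$, the process $X^h_u=X_u+h(1-u/s)$ starts at $z+h$ and ends at
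$X_s$. It solves \eqref{eq:sde} with $B$ replaced by
$B-\int_0^\cdot\lambda^h_u\rmd u$, where
$\lambda^h_u=h/s+b(X^h_u,\mu_u)-b(X_u,\mu_u)$. Let $\cE^h$ be the
stochastic exponential of $\int\lambda^h\rmd B$. Girsanov's theorem gives
$\dbE[g(X_s^{z+h,\mu})]=\dbE[g(X_s)\cE^h_s]$. As $h\to0$, $\lambda^h_u/h$
converges boundedly to $(1+(s-u)k_u)/s$. Hence
$(\cE^h_s-1)/h=\int_0^s\cE^h_u(\lambda^h_u/h)\,\rmd B_u\to\pi_s$ in
$\dbL^2$, which proves \eqref{eq:bismut}. Note that
$\|\pi_s\|_2\le Cs^{-1/2}$.

\emph{Step 2.} Fix $t>0$ and let $\tau=t\wedge1$. By the Markov property,
for $s\le\tau$,
\[
\dbE[g(X_t)J_t/J_s\,|\,\cF_s]=g_s(X_s),\qquad
g_s(y)\triangleq\dbE\big[g(X_{t-s}^{y,\mu_s})J_{t-s}^{y,\mu_s}\big].
\]
The functions $g_s$ do not depend on $z$ and have linear growth, uniformly
in $s$. Multiplying the identity
$1=J_\tau^{-1}+\int_0^\tau k_sJ_s^{-1}\rmd s$ by $g(X_t)J_t$, we obtain
\[
\dbE[g(X_t)J_t]=\dbE[g_\tau(X_\tau)]
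+\int_0^\tau\dbE\big[\pa_xb(X_s,\mu_s)\,g_s(X_s)\big]\rmd s .
\]
Formula \eqref{eq:bismut} applies to each expectation on the right. The
derivative of the integrand is $O(s^{-1/2})$, locally uniformly in $z$, so
we may differentiate under the integral. Since $\pi_s$ is
$\cF_s$-measurable, the result is
\begin{equation}\label{eq:weight}
\pa_z\dbE[g(X_t)J_t]=\dbE[g(X_t)\Gamma_t],\qquad
\Gamma_t\triangleq J_t\Big(\frac{\pi_\tau}{J_\tau}
 +\int_0^\tau\frac{k_s\pi_s}{J_s}\,\rmd s\Big).
\end{equation}

\emph{Step 3.} On $[0,1]$ both $J$ and $1/J$ are bounded, so
$\|\Gamma_t\|_2\le Ct^{-1/2}$ there. For $t\ge1$ we have
$\Gamma_t=\Gamma_1J_t/J_1$. Conditioning on $\cF_1$ and using
Lemma~\ref{lem:J},
\[
\|(t\wedge1)^{1/4}\Gamma\|_r^2\le C\int_0^1t^{-1/2}\rmd t
+\|\Gamma_1\|_2^2\,\sup_y\|J^{y,\mu_1}\|_r^2\le C .
\]
The process $k$ is bounded and pathwise continuous in $(z,\mu)$, so each
$\pi_s$ and each $\Gamma_t$ is continuous in $(z,\mu)$ in $\dbL^2$. Hence
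$(t\wedge1)^{1/4}\Gamma$ is weakly continuous in $L^2_r$. On the other
hand, by Proposition~\ref{prop:wp} and dominated convergence, $\phi^p(X)$
is continuous in $(p,\mu,z)$ for $\|\cdot\|_*$, with
$\|\phi^p(X)\|_*\le\|a^p\|_*+Cc(1+|z|+|\mu|)$. Therefore $\psi$ and
$\la\phi^p(X),\Gamma\ra$ are continuous and obey the stated bound, the
integrals being absolutely convergent. Finally, take $g=\phi^p_t$ in
\eqref{eq:weight}, integrate over an interval of $z$, and then integrate
against $\rme^{-rt}\rmd t$. Fubini's theorem gives
$\pa_z\psi=\la\phi^p(X),\Gamma\ra$.
\end{proof}

\subsection{Lions-derivatives by duality}

\begin{thm}\label{thm:reg}
Under Assumptions~\ref{as:mon}, \ref{as:growth} and~\ref{as:C2}, $V$ and
$\mcv$ belong to $C^{2,1}$. The derivatives $\pa_x\mcv$, $\pa_{xx}\mcv$,
$\pa_\mu\mcv$ and $\pa_z\pa_\mu\mcv$ are bounded, while $\pa_\mu V$ and
$\pa_z\pa_\mu V$ have at most linear growth.
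\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:smooth} to \eqref{eq:Vx}, with $p=\mu$ and the bounded
family $\pa_x\ell_\mcv(z,\mu_t)$. This shows that $\pa_{xx}\mcv$ exists and
is bounded and continuous. As $\pa_xV=\mcv$, only the measure derivatives
remain.

Let $U\in\{V,\mcv\}$, $\xi,\eta\in\dbL^2(\cF_0)$, $\mu=\cL_\xi$ and
$M=A+N$. By Lemma~\ref{lem:H}(iii), $\Th^{\xi+h\eta}$ and
$\Th^{\xi+h\eta,\xi}$ have derivatives $\dot\Th$ and $\Xi$ at $h=0$, and
\begin{equation}\label{eq:two}
\dot\Th-SM\dot\Th=\eta e_1=\Xi-SA\Xi .
\end{equation}
By Proposition~\ref{prop:flow}, the first component of $\Xi$ is
$\eta J^{z,\mu}|_{z=\xi}$.

\emph{Step 1.} We find deterministic functions $\chi_t$, independent of
$\eta$, such that
\begin{equation}\label{eq:dir}
\frac{\rmd}{\rmd h}\Big|_{0}U(x,\cL_{\xi+h\eta})=\la f,\dot\Th\ra,
\qquad f_t\triangleq\chi_t(X_t^\xi)\,e_1 .
\end{equation}
The functional $\Th'\mapsto\la H(\Th^{x,\mu},\cL_{X'_\cdot}),1\ra$ is
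locally Lipschitz and G\^ateaux differentiable on $L^2_r$, by the linear
growth of $\pa_\mu H$. So for $U=V$, \eqref{eq:env} gives \eqref{eq:dir}
with
\[
\chi_t(z)=\dbE\big[\pa_\mu H(\Th_t^{x,\mu},\mu_t,z)\big].
\]
For $U=\mcv$, apply Lemma~\ref{lem:H}(iii) to
$\cG_h=\cG(\cdot,\Th^{\xi+h\eta})$. It shows that
$\cG(\Th^{x,\xi+h\eta},\Th^{\xi+h\eta})$ has a derivative $q$ at $h=0$,
with $q-A_xSq=N_x\dot\Th$. Put $\Lambda^x=(I+SA_x^*)^{-1}e_1$. The
derivative of $\mcv$ is then
$\la e_1,q\ra=\la\Lambda^x,q-A_xSq\ra=\la N_x^*\Lambda^x,\dot\Th\ra$.
By \eqref{eq:Nstar}, this is \eqref{eq:dir} with
\[
\chi_t(z)=\dbE\big[\Lambda^x_t\cdot\pa_\mu G(\Th_t^{x,\mu},\mu_t,z)\big].
\]

\emph{Step 2.} We replace $\dot\Th$ by $\Xi$. Put
$\Lambda=-(I+SM^*)^{-1}Sf$ and $w=f+M^*\Lambda$, so that $\Lambda=S^*w$.
By \eqref{eq:two},
\begin{equation}\label{eq:duality}
\la f,\dot\Th\ra=\la w,\dot\Th-SM\dot\Th\ra=\la w,\Xi-SA\Xi\ra
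=\la f+N^*\Lambda,\Xi\ra .
\end{equation}
By \eqref{eq:Nstar}, $(f+N^*\Lambda)_t=\phi_t(X_t^\xi)e_1$, where
\[
\phi_t(z)\triangleq\chi_t(z)
+\dbE\big[\Lambda_t\cdot\pa_\mu G(\Th_t^\xi,\mu_t,z)\big].
\]
Since $(\xi,\eta)$ is independent of $B$, conditioning on $\cF_0$ yields
\begin{equation}\label{eq:grad}
\frac{\rmd}{\rmd h}\Big|_{0}U(x,\cL_{\xi+h\eta})
=\dbE\big[\psi^{x,\xi}(\xi)\,\eta\big],\qquad
\psi^{x,\xi}(z)\triangleq\la\phi(X^{z,\mu}),J^{z,\mu}\ra .
\end{equation}

\emph{Step 3.} We check that $\phi$ is admissible with parameter
$p=(x,\xi)$. By Lemma~\ref{lem:H}(i)--(ii), $\Lambda^x$ is bounded and
continuous in $p$ for $\|\cdot\|_r$. Since
$\Lambda^x=e_1-SA_x^*\Lambda^x$, \eqref{eq:S} gives the same for
$\|\cdot\|_*$, and in $\dbL^2$ at each time. With
Proposition~\ref{prop:wp}, this makes $\chi$ admissible in both cases. So
$f$ is continuous in $p$ in $L^2_r$, by dominated convergence. The same
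reasoning now applies to $\Lambda=-S(f+M^*\Lambda)$: it is continuous in
$p$ for $\|\cdot\|_*$ and at each time, and $\|\Lambda\|_*\le C\|f\|_r$.
Thus $\phi$ is admissible, with the following majorants:
\[
\begin{array}{llll}
U=\mcv:&a_t=C(\|\Lambda^x_t\|_2+\|\Lambda_t\|_2),&c=0,&\|a\|_*\le C;\\[3pt]
U=V:&a_t=C(1+\|\Th_t^{x,\mu}\|_2+|\mu_t|+\|\Lambda_t\|_2),&c=C,
&\|a\|_*\le C(1+|x|+|\mu|).
\end{array}
\]
By Lemma~\ref{lem:smooth}, $\psi^{x,\xi}(z)$ and $\pa_z\psi^{x,\xi}(z)$ are
continuous in $(x,\xi,z)$. They are bounded if $U=\mcv$, and of linear
growth if $U=V$. Hence the G\^ateaux gradient $\psi^{x,\xi}(\xi)$ is
continuous in $\dbL^2$, and so it is a Fr\'echet gradient. If
$\eta=g(\xi)$ with $g$ bounded and Borel, the left side of \eqref{eq:grad}
depends on $\xi$ only through $\mu$. Therefore
$\psi^{x,\xi}=\psi^{x,\xi_\mu}$ $\mu$-a.e., and
$\pa_\mu U(x,\mu,z)=\psi^{x,\xi_\mu}(z)$ has all the asserted properties.
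\end{proof}

The fourth moments used in \cite{SY,SY2} can be infinite under our
assumptions. For $r=4$ and $H=\frac12(x^2-y^2)+2xy$, the assumptions hold
with $\kappa=1$ and $C_0=0$. Here $\mcv=b=x$ and $J_t=\rme^t$, so
$\int_0^\infty\rme^{-rt}J_t^4\,\rmd t=\infty$.

\section{Classical solvability and uniqueness}\label{sec:class}

\subsection{Existence of a classical solution}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:mon}, \ref{as:growth} and~\ref{as:C2}, the
functions $V$ and $\mcv=\pa_xV$ belong to $C^{2,1}$ and are classical
solutions of \eqref{eq:master} and \eqref{eq:masterx}, respectively.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:reg}, each $U\in\{V,\mcv\}$ is a test function. The
choice $\Psi=U$ in \eqref{eq:touch} gives $rU=\ell_U+\cD_bU$, which is the
required equation in both cases.
\end{proof}

\subsection{Uniqueness in the regular class}

\begin{defn}[\cite{SY}]\label{def:reg}
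A function $U$ is a regular solution of \eqref{eq:master} if, with
$\mcu=\pa_xU$:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $U$ and $\mcu$ belong to $C^{2,1}$ and solve \eqref{eq:master} and
\eqref{eq:masterx}, respectively;
\item $\dbE[(\xi_1-\xi_2)(\mcu(\xi_1,\cL_{\xi_1})
-\mcu(\xi_2,\cL_{\xi_2}))]\ge0$ for all square integrable $\xi_1,\xi_2$;
\item $U$ has at most quadratic growth, $\mcu$ is Lipschitz, $\pa_x\mcu$
and $\pa_\mu\mcu$ are bounded, and $\pa_{xx}\mcu$, $\pa_z\pa_\mu\mcu$,
$\pa_\mu U$, $\pa_z\pa_\mu U$ have at most linear growth.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:uniq}
Under Assumption~\ref{as:mon} alone, every regular solution $U$ equals the
function $V$ of \eqref{eq:value}.
\end{thm}

\begin{proof}
Here constants may depend on $U$. The drift
$\bar b(x,\mu)=\pa_yH(x,\mu,\mcu(x,\mu))$ is Lipschitz. Given
$\xi\in\dbL^2(\cF_0)$, solve
$\rmd X_t=\bar b(X_t,\cL_{X_t})\rmd t+\rmd B_t$ with $X_0=\xi$, and set
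$Y_t=\mcu(X_t,\cL_{X_t})$. By \eqref{eq:ito} and \eqref{eq:masterx},
$\Th=(X,Y)$ satisfies \eqref{eq:pop} with the bounded process
$Z_t=\pa_x\mcu(X_t,\cL_{X_t})$.

To see that $\Th\in L^2_r$, let $y_0=\mcu(0,\delta_0)$ and
$\theta_0=(0,y_0)$. Condition (ii) with $\xi_2=0$ says that
$E(t)\triangleq\rme^{-rt}\dbE[X_t(Y_t-y_0)]\ge0$. It\^o's product rule,
Assumption~\ref{as:mon} with $(\theta',\mu')=(\theta_0,\delta_0)$, and
Young's inequality give
\[
\rme^{rt}E'(t)
=\dbE\big[ry_0X_t+Z_t-(\Th_t-\theta_0)\cdot G(\Th_t,\cL_{X_t})\big]
\le C-\frac{\kappa-C_0}{2}\,\dbE|\Th_t-\theta_0|^2 .
\]
Since $E\ge0$, integration shows that $\Th\in L^2_r$. Hence $\Th=\Th^\xi$,
and at time $0$ we get $\mcu(\xi,\mu)=\mcv(\xi,\mu)$ a.s., where
$\mu=\cL_\xi$. Both functions are continuous and laws of full support are
dense in $\cP_2$, so $\mcu=\mcv$.

Equation \eqref{eq:master} now reads $rU=\ell_V+\cD_bU$. By (iii), $\ell_V$
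then has at most quadratic growth, so $V$ is well defined. By
\eqref{eq:ito},
\[
U(x,\mu)=\dbE\Big[\int_0^T\rme^{-rt}\ell_V(X^{x,\mu}_t,\mu_t)\,\rmd t
+\rme^{-rT}U(X_T^{x,\mu},\mu_T)\Big].
\]
Since $U$ has at most quadratic growth and $X^{x,\mu},X^\xi\in L^2_r$, the
last term tends to zero in $\dbL^1$ along a sequence $T\to\infty$. Thus
$U=V$.
\end{proof}

\begin{cor}\label{cor:main}
Under Assumptions~\ref{as:mon}, \ref{as:growth} and~\ref{as:C2}, equation
\eqref{eq:master} has exactly one regular solution, namely $V$.
\end{cor}

\begin{proof}
For $V$, condition (i) of Definition~\ref{def:reg} is
Theorem~\ref{thm:main}. Condition (ii) involves only the joint law of
$(\xi_1,\xi_2)$, which can be realized on $\cF_0$, so it follows from
\eqref{eq:disp} and Proposition~\ref{prop:flow}. Condition (iii) follows
from Proposition~\ref{prop:flow} and Theorems~\ref{thm:env}
and~\ref{thm:reg}. Uniqueness is Theorem~\ref{thm:uniq}.
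\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}

\bibitem{BZ} E. Bayraktar and X. Zhang, Solvability of infinite horizon
McKean--Vlasov FBSDEs in mean field control problems and games,
\emph{Appl. Math. Optim.} 87 (2023).

\bibitem{Bi} J.-M. Bismut, \emph{Large Deviations and the Malliavin
Calculus}, Birkh\"auser, 1984.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, Mean-field
stochastic differential equations and associated PDEs,
\emph{Ann. Probab.} 45 (2017).

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions,
\emph{The Master Equation and the Convergence Problem in Mean Field Games},
Princeton University Press, 2019.

\bibitem{CP} P. Cardaliaguet and A. Porretta, Long time behavior of the
master equation in mean field game theory, \emph{Anal. PDE} 12 (2019).

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean
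Field Games with Applications I, II}, Springer, 2018.

\bibitem{CCD} J.-F. Chassagneux, D. Crisan and F. Delarue, A probabilistic
approach to classical solutions of the master equation for large population
equilibria, \emph{Mem. Amer. Math. Soc.} 280 (2022).

\bibitem{CM} D. Crisan and E. McMurray, Smoothing properties of
McKean--Vlasov SDEs, \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem{DM} C. L. Dolph and G. J. Minty, On nonlinear integral equations
of the Hammerstein type, in \emph{Nonlinear Integral Equations},
University of Wisconsin Press, 1964.

\bibitem{EL} K. D. Elworthy and X.-M. Li, Formulae for the derivatives of
heat semigroups, \emph{J. Funct. Anal.} 125 (1994).

\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, Mean
field games master equations with nonseparable Hamiltonians and
displacement monotonicity, \emph{Ann. Probab.} 50 (2022).

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population
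stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash
certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games,
\emph{Jpn. J. Math.} 2 (2007).

\bibitem{LT} X.-M. Li and J. Thompson, First order Feynman--Kac formula,
\emph{Stochastic Process. Appl.} 128 (2018); arXiv:1608.03856.

\bibitem{Me} C. Meynard, Extragradient methods for mean field games of
controls and mean field type FBSDEs, arXiv:2602.14621.

\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou, Local well-posedness of general
mean field game master equations, arXiv:2606.29132.

\bibitem{PS} S. Peng and Y. Shi, Infinite horizon forward-backward
stochastic differential equations, \emph{Stochastic Process. Appl.} 85
(2000).

\bibitem{RW} P. Ren and F.-Y. Wang, Bismut formula for Lions derivative of
distribution dependent SDEs and applications,
\emph{J. Differential Equations} 267 (2019).

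\bibitem{SY0} Y. Song and Z. Yang, On discounted infinite-time mean field
games, arXiv:2505.15131.

\bibitem{SY} Y. Song and Z. Yang, Infinite-time mean field FBSDEs and the
associated elliptic master equations, arXiv:2510.03707.

\bibitem{SY2} Y. Song and Z. Yang, Regularity of the value function in
discounted infinite-time mean field games, arXiv:2603.15141.

\bibitem{Wa} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic Partial
Differential Equations}, Springer, 2013.

\bibitem{Za} E. H. Zarantonello, Solving functional equations by
contractive averaging, Technical Report 160, Mathematics Research Center,
Madison, 1960.

\end{thebibliography}

\end{document}
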